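\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\tg}{\tilde g}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{On geodesic integrals of eigenfunctions and Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Sogge proved that, on a compact surface of negative curvature, the restrictions of $L^2$-normalized eigenfunctions to a geodesic tend to zero as distributions, and hence that their integrals over a periodic geodesic tend to zero. We give a short proof which applies Green's formula to one explicit function and then uses the Riemann--Lebesgue lemma. It needs no wave kernel, parametrix, stationary phase or microlocal analysis.
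\end{abstract}

\maketitle

\section{Results for general surfaces}

Let $(M,g)$ be a compact connected Riemannian surface without boundary, and let $e_\la$ satisfy $-\Delta_g e_\la=\la^2e_\la$ and $\|e_\la\|_{L^2(M)}=1$. The bound
\begin{equation}\label{period}
\int_\gamma e_\la\,ds=O(1)
\end{equation}
for a periodic geodesic $\gamma$ goes back to Good~\cite{Good} and Hejhal~\cite{Hejhal} when $M$ is hyperbolic, and to Zelditch~\cite{Zelditch} in general; see also Reznikov~\cite{Reznikov}. It is attained on the round sphere and on flat tori. Chen and Sogge~\cite{CS} showed that $O(1)$ becomes $o(1)$ when the curvature is negative. Their argument lifts the wave kernel to the universal cover, as in B\'erard~\cite{Berard}, and combines the H\"ormander and Hadamard parametrices with a stationary phase estimate.

Several later theorems contain this one. Sogge, Xi and Zhang~\cite{SXZ} refined the same method to obtain the rate $O((\log\la)^{-1/2})$. Wyman~\cite{Wyman} proved $o(1)$ decay whenever the normal geodesics that return normally form a null set, using the half-wave parametrix, a pseudodifferential decomposition and propagation of singularities. Canzani and Galkowski treated arbitrary curves on Anosov surfaces, by means of defect measures~\cite{CG1} and geodesic beams~\cite{CG2}.

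Our purpose is to prove the theorem of Chen and Sogge, Theorem~\ref{main} below, by calculus. We do not obtain a rate of decay. The geometric input is still theirs, namely that two lifts of $\gamma$ have few common perpendiculars (compare also~\cite{Wyman}), and so is the scheme of fixing a large length $T$ before letting $\la\to\infty$. The analysis is what changes. Green's formula in Fermi coordinates was applied to this problem by Canzani, Galkowski and Toth~\cite{CGT}, in the form of a Rellich identity for semiclassical operators in a thin collar. We use it linearly, on a long strip, against a single function. That function is the classical WKB ansatz. Long-time WKB waves in negative curvature, and their sums over the deck group, are familiar from work such as \cite{AN,IR,IV}, and such sums are unfolded exactly as Poincar\'e series are.

We first record the identity on which everything rests. It holds on every surface, and it gives at once the following known form of \eqref{period}. Throughout, $\gamma:\R\to M$ is a geodesic of unit speed.

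\begin{theorem}\label{general}
For each $b\in C_0^\infty(\R)$ there is a constant $C=C(M,g,\gamma,b)$ such that
\[
\Bigl|\int b(t)\,e_\la(\gamma(t))\,dt\Bigr|\le C,\qquad \la\ge1.
\]
\end{theorem}

Choose a smooth unit normal field $\nu$ along $\gamma$ and define
\[
\kappa:\R^2\to M,\qquad \kappa(t,r)=\exp_{\gamma(t)}\bigl(r\nu(t)\bigr).
\]
Along the geodesic $r\mapsto\kappa(t,r)$, the field $\partial_t\kappa$ is the Jacobi field with initial value $\gamma'(t)$ and initial derivative $\nabla_t\nu=0$. Hence, if $K$ is the Gauss curvature,
\begin{equation}\label{metric}
\begin{gathered}
\tg:=\kappa^*g=J(t,r)^2\,dt^2+dr^2,\\
J_{rr}=-(K\circ\kappa)\,J,\qquad J(t,0)=1,\qquad J_r(t,0)=0.
\end{gathered}
\end{equation}
On the set where $J>0$, the form $\tg$ is a metric and $\kappa$ is a local isometry. There we write $\Delta$ for the Laplacian of $\tg$ and $dV=J\,dt\,dr$ for its area element, so that $|\nabla r|=1$ and $\Delta r=J_r/J$. For a function $u$ on $M$ we put $\tilde u=u\circ\kappa$.

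Fix a real $\chi\in C_0^\infty((-1,1))$ with $\chi(0)=1$. Let $b\in C_0^\infty(\R)$ be real, and let $T>0$ be such that $J>0$ on $Q=\supp b\times[0,T]$. On $Q$ set
\begin{equation}\label{amplitudes}
w=b(t)\,\chi(r/T)\,J^{-1/2},\qquad a=T^{-1}b(t)\,\chi'(r/T)\,J^{-1/2},\qquad q=\Delta w,
\end{equation}
and extend these functions by zero to $\R^2$. They are real, bounded, smooth on the closed half-plane $r\ge0$, and independent of $\la$.

\begin{lemma}\label{green}
For $\la>0$,
\begin{equation}\label{identity}
\int b(t)\,e_\la(\gamma(t))\,dt
=-2\int \tilde e_\la\,a\cos(\la r)\,dV-\frac1\la\int \tilde e_\la\,q\sin(\la r)\,dV .
\end{equation}
\end{lemma}

\begin{proof}
Let $v=w\sin(\la r)$. The factor $J^{-1/2}$ in $w$ gives $2w_r+(J_r/J)w=2a$. Therefore, for $r\ge0$,
\begin{align*}
(\Delta+\la^2)v&=\la\bigl(2w_r+(J_r/J)w\bigr)\cos(\la r)+(\Delta w)\sin(\la r)\\
&=2\la\,a\cos(\la r)+q\sin(\la r).
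\end{align*}
On the line $r=0$ we have $v=0$ and $v_r=\la b$, arc length is $dt$, and the outward normal of the half-plane is $-\partial_r$. Since $v$ has compact support and $(\Delta+\la^2)\tilde e_\la=0$ near $Q$, Green's formula reads
\[
\int_{r>0}\tilde e_\la\,(\Delta+\la^2)v\,dV=-\la\int b(t)\,e_\la(\gamma(t))\,dt .
\]
Divide by $-\la$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We may take $b$ real. For small $T$ we have $J>0$ on $Q$, and $Q$ is covered by finitely many open sets that $\kappa$ embeds isometrically in $M$. Thus $\int_Q|\tilde e_\la|^2\,dV$ is bounded independently of $\la$, and the Cauchy--Schwarz inequality applied to \eqref{identity} gives the result.
\end{proof}

\section{Decay for negative curvature}

When $K<0$ we can take $T$ as large as we like in Lemma~\ref{green}. This is useful because
\begin{equation}\label{small}
\|a\|_{L^2(dV)}=T^{-1/2}\,\|b\|_{L^2(\R)}\,\|\chi'\|_{L^2(0,1)} ,
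\end{equation}
as one sees from \eqref{amplitudes} and $dV=J\,dt\,dr$. The strip $Q$ now wraps around $M$ many times, and the only thing to check is that its different sheets become orthogonal as $\la\to\infty$. This will prove the following.

\begin{theorem}[Chen and Sogge~\cite{CS}]\label{main}
Suppose that $(M,g)$ has negative curvature. Let $e_j$ be any $L^2$-normalized eigenfunctions with frequencies $\la_j\to\infty$. Then for every unit speed geodesic $\gamma:\R\to M$ and every $b\in C_0^\infty(\R)$,
\begin{equation}\label{decay}
\lim_{j\to\infty}\int b(t)\,e_j(\gamma(t))\,dt=0 .
\end{equation}
In particular, if $\gamma$ has period $\ell>0$, then $\int_0^\ell e_j(\gamma(t))\,dt\to0$.
\end{theorem}

The last assertion is \eqref{decay} for a function $b$ with $\sum_{k\in\mathbb Z}b(t+k\ell)\equiv1$. In proving \eqref{decay}, linearity and a partition of unity allow us to assume that $b$ is real and is supported in an interval $I$ on which $\gamma$ is injective. Let $S=I\times\R$.

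By \eqref{metric} and $K<0$, we have $J_{rr}>0$ as long as $J>0$. It follows that
\begin{equation}\label{convex}
J\ge1\ \text{ on }\R^2,\qquad J_r\ne0\ \text{ when } r\ne0 .
\end{equation}
So $\tg\ge dt^2+dr^2$ is a complete metric on $\R^2$. A local isometry from a complete manifold to a connected one is a covering map (see \cite[Chapter~7]{doCarmo}), and hence $\kappa$ is the universal covering of $M$. Its deck group $\Gamma$ acts by isometries, freely and properly discontinuously, and the orbits are the fibers of $\kappa$.

If $f$ is a bounded measurable function on $\R^2$ with compact support, define $Pf$ on $M$ by $Pf(x)=\sum_{\kappa(p)=x}f(p)$. Changing variables on each sheet gives
\begin{equation}\label{unfold}
\int_{\R^2}\tilde u\,f\,dV=\int_M u\,Pf\,dV_g,\qquad u\in L^2(M).
\end{equation}
The choice $u=\overline{Pf}$ yields
\begin{equation}\label{norm}
\|Pf\|_{L^2(M)}^2=\sum_{\alpha\in\Gamma}\int_{\R^2}f\cdot\overline{f\circ\alpha}\,dV ,
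\end{equation}
where only the finitely many $\alpha$ for which $\alpha(\supp f)$ meets $\supp f$ contribute.

We shall apply \eqref{norm} to functions that oscillate like $e^{i\la r}$, and so the phases that arise are
\[
\phi_\alpha=r-r\circ\alpha,\qquad \alpha\in\Gamma .
\]
Here is the geometric fact that we need about them.

\begin{lemma}\label{geometry}
If $\alpha\ne\Id$, the critical points of $\phi_\alpha$ in $S\cap\alpha^{-1}(S)$ lie on countably many of the lines $L_t=\{t\}\times\R$. In particular they form a null set.
\end{lemma}

\begin{proof}
The curve $t\mapsto\alpha(t,0)=(\tau(t),\rho(t))$ is a unit speed geodesic of $\tg$, so the geodesic equation for \eqref{metric} gives
\begin{equation}\label{geodesic}
\rho''=JJ_r\,(\tau')^2=(J_r/J)\bigl(1-(\rho')^2\bigr),
\end{equation}
with $J$ and $J_r$ evaluated at $(\tau,\rho)$.

Let $p$ be a critical point of $\phi_\alpha$ with $p\in L_{t_0}$ and $\alpha(p)\in L_{s_0}$, where $t_0,s_0\in I$. Since $\nabla r=\partial_r$ and $\alpha$ is an isometry, $d\phi_\alpha(p)=0$ says that $d\alpha_p(\partial_r)=\partial_r$. The lines $L_t$ are geodesics, so $\alpha(L_{t_0})=L_{s_0}$. The axis $r=0$ is perpendicular to $L_{t_0}$, so its image is perpendicular to $L_{s_0}$ at $\alpha(t_0,0)$. That is, $\rho'(t_0)=0$.

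If $\rho(t_0)=0$, then $\alpha(t_0,0)=(s_0,0)$, and applying $\kappa$ gives $\gamma(t_0)=\gamma(s_0)$. Then $t_0=s_0$ and $\alpha$ has a fixed point, which is impossible. Hence $\rho(t_0)\ne0$, and $\rho''(t_0)\ne0$ by \eqref{geodesic} and \eqref{convex}. Thus $t_0$ is an isolated zero of $\rho'$, and there are only countably many of these.
\end{proof}

The orthogonality of the sheets is now a case of the Riemann--Lebesgue lemma.

\begin{lemma}\label{orthogonal}
If $f$ is bounded and measurable, with compact support in $S$, then
\[
\lim_{\la\to\infty}\|P(fe^{i\la r})\|_{L^2(M)}=\|f\|_{L^2(dV)} .
\]
\end{lemma}

\begin{proof}
By \eqref{norm},
\[
\|P(fe^{i\la r})\|_{L^2(M)}^2=\|f\|_{L^2(dV)}^2+\sum_{\alpha\ne\Id}\int f\cdot\overline{f\circ\alpha}\;e^{i\la\phi_\alpha}\,dV ,
\]
and the sum runs over a finite set that does not depend on $\la$. Fix $\alpha\ne\Id$. By Lemma~\ref{geometry}, the integrable function $f\cdot\overline{f\circ\alpha}$ vanishes almost everywhere outside the open set $U=\{d\phi_\alpha\ne0\}$. It is therefore an $L^1$ limit of functions $h\in C_0^\infty(U)$. For each such $h$,
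\[
\int h\,e^{i\la\phi_\alpha}\,dV=\frac i\la\int\operatorname{div}\Bigl(\frac{h\,\nabla\phi_\alpha}{|\nabla\phi_\alpha|^2}\Bigr)e^{i\la\phi_\alpha}\,dV\longrightarrow0 .
\]
Since $|e^{i\la\phi_\alpha}|=1$, every term of the sum tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $T>0$. For real $f$, the functions $P(f\cos\la r)$ and $P(f\sin\la r)$ are the real and imaginary parts of $P(fe^{i\la r})$. So \eqref{identity}, \eqref{unfold} and the Cauchy--Schwarz inequality on $M$ give
\begin{equation}\label{final}
\Bigl|\int b(t)\,e_j(\gamma(t))\,dt\Bigr|\le2\,\|P(ae^{i\la_jr})\|_{L^2(M)}+\la_j^{-1}\|P(qe^{i\la_jr})\|_{L^2(M)} .
\end{equation}
By Lemma~\ref{orthogonal}, the right side tends to $2\|a\|_{L^2(dV)}$. Hence, by \eqref{small},
\[
\limsup_{j\to\infty}\Bigl|\int b(t)\,e_j(\gamma(t))\,dt\Bigr|\le2\,T^{-1/2}\,\|b\|_{L^2(\R)}\,\|\chi'\|_{L^2(0,1)} .
\]
Letting $T\to\infty$ proves \eqref{decay}.
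\end{proof}

\begin{remark}
The argument in \cite{CS} also controls narrow spectral windows, and so does this one. Let $\{e_j\}$ be an orthonormal basis of eigenfunctions, let $\la,T\ge1$, and let $u$ be a unit vector in the span of the $e_j$ with $|\la_j-\la|\le1/T$. With $u$ in place of $e_\la$, Green's formula adds to the right side of \eqref{identity} the term
\[
\frac1\la\int\bigl((\Delta+\la^2)\tilde u\bigr)\,w\sin(\la r)\,dV .
\]
Since $\|(\Delta_g+\la^2)u\|_{L^2(M)}\le3\la/T$, this adds $3T^{-1}\|P(we^{i\la r})\|_{L^2(M)}$ to the bound \eqref{final}. We have $\|w\|_{L^2(dV)}=T^{1/2}\|b\|_{L^2(\R)}\|\chi\|_{L^2(0,1)}$, so taking the supremum over $u$ and using Lemma~\ref{orthogonal} gives
\[
\limsup_{\la\to\infty}\sum_{|\la_j-\la|\le1/T}\Bigl|\int b(t)\,e_j(\gamma(t))\,dt\Bigr|^2\le \frac{C_b}T ,
\]
with $C_b$ independent of $T\ge1$. A partition of unity extends this to all $b\in C_0^\infty(\R)$.
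\end{remark}

\end{document}
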